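\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}(\R)}
\newcommand{\Ltwo}{L^2_{\mathrm{loc}}}
\newcommand{\Cc}{C^{\infty}_{\mathrm{c}}}
\newcommand{\ua}{\underline{a}}
\newcommand{\eps}{\epsilon}
\newcommand{\sk}{\vskip 3mm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[lem]{Remark}

\title[A short proof of convergence to equilibrium]{A short proof of convergence to equilibrium in Wasserstein distance for a scalar quasilinear parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider the quasilinear parabolic equation that governs the cumulative distribution function of a large system of rank-based diffusions. Jourdain and Reygner showed that its solutions converge to equilibrium in Wasserstein distance. We give a short proof of their theorem, which starts from the weak formulation and uses only real analysis. It rests on one dissipation identity, for convex transport costs that are affine near infinity. The proof needs no regularity of the coefficients beyond continuity, and it gives convergence in every Wasserstein distance of finite order that is finite at the initial time.
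\end{abstract}

\maketitle

\section*{Introduction}

Fix two continuous functions $a$ and $b$ on $[0,1]$, with $a$ positive, and call $A$ and $B$ their antiderivatives vanishing at $0$. This note concerns the long time behaviour of the equation
\begin{equation}\label{eq:pde}
  \partial_t F_t(x) = \frac{1}{2}\partial_x^2 \big(A(F_t(x))\big) - \partial_x \big(B(F_t(x))\big), \qquad t \geq 0, \quad x \in \R,
\end{equation}
started from the cumulative distribution function $F_0$ of a probability measure.

By a {\em solution} we mean a family $(F_t)_{t \geq 0}$ of cumulative distribution functions, each with a finite first order moment, such that $t \mapsto F_t$ is continuous in $\Lloc$ and, for all $g \in \Cc(\R)$ and $t \geq 0$,
\begin{equation}\label{eq:weak}
  \int_{\R} g\,(F_t-F_0)\,\dd x = \int_0^t\int_{\R} \left\{\frac{1}{2}A(F_r)g'' + B(F_r)g'\right\}\dd x\,\dd r.
\end{equation}
A solution is {\em stationary} if it does not depend on $t$. The {\em probabilistic solution} of Jourdain and Reygner~\cite{jr}, which describes the mean-field limit of rank-based diffusions, is by definition a solution in this sense. Our statements hold for every solution, so that existence and uniqueness for the Cauchy problem play no part in the proofs.

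Under the conditions (D3), (E1) and (E2) recalled below, the translates of $\Psi^{-1}$ are stationary solutions, where
\begin{equation}\label{eq:Psi}
  \Psi(u) := \int_{1/2}^u \frac{a(v)}{2B(v)}\,\dd v, \qquad u \in (0,1).
\end{equation}
The main result of Jourdain and Reygner~\cite[Theorem~3.6]{jr} further assumes that $a''$ and $b'$ exist and are H\"older continuous, and that the Wasserstein distance $W_2(F_0,\Psi^{-1})$ is finite. It asserts that exactly one stationary solution $F_{\infty}$ has the same expectation as $F_0$, and that $W_q(F_t,F_{\infty}) \to 0$ for $1 \leq q < p$, whenever $p \geq 2$ and $W_p(F_0,\Psi^{-1}) < +\infty$. In Theorem~\ref{theo:equi} we prove this without the further assumptions, for every $p \geq 1$, and with the endpoint $q=p$ included.

\sk
The proof in~\cite{jr} has three main ingredients. The first is the contraction of $W_p$, obtained by coupling two reflected particle systems and passing to the mean-field limit. The second is the classical regularity of solutions with smooth initial data, which comes from quasilinear parabolic theory and a uniqueness theorem for weak solutions. The third is a formula for the time derivative of $W_p^p$, whose justification requires a nonlinear diffusion process, tail estimates and Aronson's Gaussian bounds.

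Another route goes through the stability theory of viscous shock profiles, which dates back to Il'in and Oleinik~\cite{io}. Since $W_1$ is the $L^1$ distance between distribution functions, $L^1$ stability and the contraction of $W_p$ give the range $q<p$ by interpolation. For $L^1$ stability, see Osher and Ralston~\cite{or}, Freist\"uhler and Serre~\cite{fs}, Serre~\cite{serre} and Gasnikov~\cite{gasnikov}; the link with rank-based models is reviewed by Reygner~\cite{reygner}. The method of~\cite{or,serre} starts from a semigroup with the comparison and $L^1$ contraction properties, treats first the data lying between two translates of the profile, and identifies their limit sets by a dynamical systems argument. For the contraction of $W_p$, see also Bolley, Brenier and Loeper~\cite{bbl} and Carrillo, Di Francesco and Lattanzio~\cite{cdl}.

\sk
We use none of these results. In terms of $z_t(x) := x - F_{\infty}^{-1}(F_t(x))$, the equation reads $\partial_t F + \partial_x(B(F)\partial_x z) = 0$, and multiplying it by $\phi'(z)$ formally gives
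\begin{equation}\label{eq:formal}
  \frac{\dd}{\dd t}\int_0^1 \phi\big(F_t^{-1}-F_{\infty}^{-1}\big)\,\dd u = -\int_{\R} \phi''(z_t)B(F_t)(\partial_x z_t)^2\,\dd x.
\end{equation}
In Section~\ref{s:chain}, we show that such multiplications are legitimate, because the monotonicity of $F_t$ yields an energy estimate directly from~\eqref{eq:weak}. In Section~\ref{s:diss}, we prove~\eqref{eq:formal} for convex functions $\phi$ that are {\em affine near infinity}, rather than for powers. The multiplier $\phi'(z)$ is then bounded, and no information on the tails or on the positivity of the density is needed. Section~\ref{s:conv} contains the proof of the theorem. The right-hand side of~\eqref{eq:formal} forces $F_t^{-1}-F_{\infty}^{-1}$ to flatten, and the freedom in the choice of $\phi$ provides the uniform integrability of its powers.

Several ideas are borrowed. The plan of showing that $F_t^{-1}-F_{\infty}^{-1}$ becomes constant by dissipation, and of identifying the constant through the expectation, is that of~\cite{jr}. Chain rules for weak solutions with finite energy are classical, see Alt and Luckhaus~\cite{al}. The flux of a conservation law is viewed as a mobility by Gigli and Otto~\cite{go}. Families of convex Lyapunov functionals built on a steady state appear in Audusse and Perthame~\cite{ap}, in Bodineau, Lebowitz, Mouhot and Villani~\cite{blmv} and in Arnold, Carrillo and Matthes~\cite{acm}. Our contribution is to show that one such family, applied directly to the weak solution, replaces all three ingredients of~\cite{jr}.

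\subsection*{Notations} We write $\|\cdot\|_{\infty}$ for the supremum norm and, for $1 \leq p < +\infty$, $\|\cdot\|_p$ for the norm of $L^p(0,1)$. The space $\Ltwo$ consists of the functions that are square integrable on every rectangle $[0,T]\times[-R,R]$. The quantile function of a cumulative distribution function $G$ is $G^{-1}(u) := \inf\{x : G(x) > u\}$. The first absolute moment of $G$ is $\|G^{-1}\|_1$, its expectation is $\int_0^1 G^{-1}\dd u$, and the Wasserstein distance on the line is
\begin{equation*}
  W_p(G_1,G_2) = \|G_1^{-1}-G_2^{-1}\|_p.
\end{equation*}
For a solution, $F_t(x) = \lim_n n\int_x^{x+1/n}F_t(y)\dd y$ is jointly measurable in $(t,x)$, hence $F_t^{-1}(u)$ is jointly measurable in $(t,u)$.

\subsection*{Assumptions} The following conditions, labelled as in~\cite{jr}, are in force throughout.
\begin{itemize}
  \item[(D3)] $\ua := \min_{[0,1]} a > 0$.
  \item[(E1)] $B>0$ on $(0,1)$ and $B(1)=0$.
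  \item[(E2)] $\displaystyle \int_0^1 \big(u \wedge (1-u)\big)\frac{a(u)}{2B(u)}\,\dd u < +\infty$.
\end{itemize}
We also fix a solution $F$.

\section{A chain rule for the solution}\label{s:chain}

\begin{lem}\label{lem:chain}
  The derivative $\partial_x F$ belongs to $\Ltwo$. In particular, $F_t$ is absolutely continuous for almost every $t$, and the flux
  \begin{equation*}
    J := B(F) - \frac{1}{2}a(F)\partial_x F
  \end{equation*}
  belongs to $\Ltwo$. For all $\eta \in C^1(\R\times[0,1])$ with compact support and all $0 \leq s \leq t$,
  \begin{equation}\label{eq:chain}
    \int_0^1\int_{F_t^{-1}(u)}^{F_s^{-1}(u)} \eta(x,u)\,\dd x\,\dd u = \int_s^t\int_{\R} J_r(x)\,\partial_x\big[\eta(x,F_r(x))\big]\,\dd x\,\dd r.
  \end{equation}
\end{lem}
\begin{proof}
  Let $\rho_{\eps} \in \Cc(\R)$ be a standard nonnegative mollifier, acting on the space variable, and let
  \begin{equation*}
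    F^{\eps} := \rho_{\eps}*F, \qquad J^{\eps} := \rho_{\eps}*B(F) - \frac{1}{2}\partial_x\big(\rho_{\eps}*A(F)\big).
  \end{equation*}
  These functions and their space derivatives are continuous in $(t,x)$, and~\eqref{eq:weak} with $g=\rho_{\eps}(x-\cdot)$ shows that $\partial_t F^{\eps} = -\partial_x J^{\eps}$ in the classical sense. We multiply by $\eta(x,F^{\eps})$ and integrate by parts to get
  \begin{equation}\label{eq:chaineps}
    \int_{\R}\int_{F_s^{\eps}(x)}^{F_t^{\eps}(x)} \eta(x,u)\,\dd u\,\dd x = \int_s^t\int_{\R} J^{\eps}\big\{(\partial_x\eta)(x,F^{\eps}) + (\partial_u\eta)(x,F^{\eps})\,\partial_x F^{\eps}\big\}\dd x\,\dd r.
  \end{equation}

  Since $F_r$ is nondecreasing in $x$, so are $A(F_r)-\ua F_r$ and $\|a\|_{\infty}F_r - A(F_r)$, and so are their mollifications. Therefore
  \begin{equation*}
    \frac{\ua}{2}\,\partial_x F^{\eps} \leq \|B\|_{\infty} - J^{\eps}, \qquad |J^{\eps}| \leq \|B\|_{\infty} + \frac{\|a\|_{\infty}}{2}\,\partial_x F^{\eps},
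  \end{equation*}
  where $\partial_x F_r^{\eps}$ is a probability density for every $r$. Let $\zeta \in \Cc(\R)$ take its values in $[0,1]$. We multiply the first inequality by $\zeta\partial_x F^{\eps}$ and then use~\eqref{eq:chaineps} with $\eta(x,u) = \zeta(x)u$:
  \begin{equation*}
    \begin{split}
      \frac{\ua}{2}\int_0^T\int_{\R} \zeta\,(\partial_x F^{\eps})^2\,\dd x\,\dd r & \leq T\|B\|_{\infty} - \int_0^T\int_{\R} \zeta J^{\eps}\partial_x F^{\eps}\,\dd x\,\dd r\\
      & \leq T\|B\|_{\infty} + \frac{1}{2}\int_{\R}\zeta\,\dd x + \int_0^T\int_{\R} |\zeta'|\,|J^{\eps}|\,\dd x\,\dd r.
    \end{split}
  \end{equation*}
  By the bound on $|J^{\eps}|$, the right-hand side is bounded uniformly in $\eps$. Hence $\partial_x F \in \Ltwo$, and $\partial_x (A(F)) = a(F)\partial_x F$.

  It follows that $\partial_x F^{\eps} = \rho_{\eps}*\partial_x F$ and $J^{\eps} = \rho_{\eps}*J$ converge strongly in $\Ltwo$ to $\partial_x F$ and $J$. Moreover, $F_r^{\eps} \to F_r$ almost everywhere, for every $r$. Since $\eta$ and its derivatives are continuous and compactly supported, \eqref{eq:chaineps} passes to the limit and holds for $F$ and $J$. Finally, the conditions $u < F_r(x)$ and $x > F_r^{-1}(u)$ are equivalent for almost every $(x,u)$, so Fubini's theorem turns the left-hand side into that of~\eqref{eq:chain}.
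\end{proof}

\section{Dissipation of convex transport costs}\label{s:diss}

We first define the equilibrium $F_{\infty}$, then we describe the evolution of the cost of transporting it to $F_t$.

\subsection{The stationary solution}\label{ss:stat} By (E1), $0 < B(u) \leq \|b\|_{\infty}(u\wedge(1-u))$ on $(0,1)$. Together with (D3), this shows that the function $\Psi$ in~\eqref{eq:Psi} is an increasing $C^1$ diffeomorphism from $(0,1)$ onto $\R$. By Tonelli's theorem, $\|\Psi\|_1$ is the integral in (E2), so it is finite. We may thus set
\begin{equation}\label{eq:Finfty}
  \bar{x} := \int_0^1 (\Psi - F_0^{-1})\,\dd u, \qquad F_{\infty}(x) := \Psi^{-1}(x+\bar{x}).
\end{equation}
Since $F_{\infty}^{-1} = \Psi - \bar{x}$, the cumulative distribution function $F_{\infty}$ has a finite first order moment and the same expectation as $F_0$. It satisfies $a(F_{\infty})F_{\infty}'/2 = B(F_{\infty})$, hence it is a stationary solution.

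We express the displacement from $F_{\infty}$ to $F_t$ both as a function of the rank $u$ and as a function of the position $x$:
\begin{equation*}
  \begin{aligned}
    w_t(u) & := F_t^{-1}(u) - F_{\infty}^{-1}(u), & \quad & u \in (0,1),\\
    z_t(x) & := x - F_{\infty}^{-1}(F_t(x)), & & x \in I_t := \{0 < F_t < 1\}.
  \end{aligned}
\end{equation*}
Thus $w_t \in L^1(0,1)$ and $W_p(F_t,F_{\infty}) = \|w_t\|_p$. By Lemma~\ref{lem:chain}, for almost every $t$, we have $F_t(F_t^{-1}(u))=u$ for all $u \in (0,1)$, and $z_t$ is locally absolutely continuous on the open interval $I_t$, with $\partial_x z_t = 1 - \Psi'(F_t)\partial_x F_t$. For these $t$,
\begin{equation}\label{eq:zw}
  w_t(u) = z_t(F_t^{-1}(u)) \quad \text{on $(0,1)$}, \qquad J_t = B(F_t)\,\partial_x z_t \quad \text{a.e. on $I_t$}.
\end{equation}

\subsection{The dissipation identity}\label{ss:diss} We call a function $\phi \in C^2(\R)$ {\em admissible} if $\phi''$ is nonnegative and compactly supported. In this case $\phi'$ is bounded, so $\phi(w_t)$ is integrable.

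\begin{prop}\label{prop:diss}
  For every admissible $\phi$ and all $0 \leq s \leq t$,
  \begin{equation}\label{eq:diss}
    \int_0^1 \phi(w_s)\,\dd u - \int_0^1 \phi(w_t)\,\dd u = \int_s^t\int_{I_r} \phi''(z_r)B(F_r)(\partial_x z_r)^2\,\dd x\,\dd r.
  \end{equation}
\end{prop}
\begin{proof}
  Let $h(x,u) := \phi'(x-F_{\infty}^{-1}(u))$. The function $\phi'$ is constant near $-\infty$ and near $+\infty$, and $F_{\infty}^{-1}$ diverges at $0$ and $1$. Hence, when $x$ stays in a bounded set, $h$ is constant for $u$ near $0$ and for $u$ near $1$. It therefore extends to a bounded $C^1$ function on $\R\times[0,1]$, whose gradient vanishes when $u \in \{0,1\}$. By~\eqref{eq:zw}, almost everywhere,
  \begin{equation*}
    J_r\,\partial_x\big[h(x,F_r)\big] = \begin{cases} \phi''(z_r)B(F_r)(\partial_x z_r)^2 & \text{on $I_r$},\\ 0 & \text{outside $I_r$}.\end{cases}
  \end{equation*}
  Let $\zeta \in \Cc(\R)$ be even and nonincreasing on $[0,+\infty)$, with $\zeta(0)=1$. Lemma~\ref{lem:chain}, applied to $\eta(x,u) = \zeta(x/R)h(x,u)$, gives
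  \begin{equation*}
    \begin{split}
      \int_0^1\int_{F_t^{-1}(u)}^{F_s^{-1}(u)} \zeta\Big(\frac{x}{R}\Big)h(x,u)\,\dd x\,\dd u & = \int_s^t\int_{I_r} \zeta\Big(\frac{x}{R}\Big)\phi''(z_r)B(F_r)(\partial_x z_r)^2\,\dd x\,\dd r\\
      & \quad + \int_s^t\int_{\R} \frac{1}{R}\zeta'\Big(\frac{x}{R}\Big)h(x,F_r)J_r\,\dd x\,\dd r.
    \end{split}
  \end{equation*}
  Let $R \to +\infty$. As $h$ is bounded and $F_s^{-1}-F_t^{-1}$ is integrable, the left-hand side tends to that of~\eqref{eq:diss} by dominated convergence. The first term on the right tends to the right-hand side of~\eqref{eq:diss} by monotone convergence. Since $|J_r| \leq B(F_r) + \|a\|_{\infty}\partial_x F_r/2$, the absolute value of the last term is at most
  \begin{equation*}
    \|\phi'\|_{\infty}\int_s^t\left\{\int_{\R} |\zeta'(y)|\,B(F_r(Ry))\,\dd y + \frac{\|a\|_{\infty}\|\zeta'\|_{\infty}}{2R}\right\}\dd r.
  \end{equation*}
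  This tends to $0$ by dominated convergence, because $B(0)=B(1)=0$.
\end{proof}

\begin{cor}\label{cor:convex}
  For all $t \geq 0$, $\int_0^1 w_t\,\dd u = 0$. For every convex $\phi : \R \to [0,+\infty)$, the function $t \mapsto \int_0^1 \phi(w_t)\,\dd u \in [0,+\infty]$ is nonincreasing.
\end{cor}
\begin{proof}
  The first claim follows from~\eqref{eq:Finfty} and from~\eqref{eq:diss} with $\phi(y)=y$. The monotonicity holds for admissible functions by~\eqref{eq:diss}. It extends to any maximum of finitely many affine functions, since the mollifications of such a function are admissible and converge uniformly. Every nonnegative convex function is a nondecreasing limit of nonnegative maxima of this kind, and we conclude by monotone convergence.
\end{proof}

\begin{rk}
  For $\phi(y)=|y|^p$, the change of variable $u=F_r(x)$ formally turns~\eqref{eq:diss} into the formula of~\cite[Proposition~2.3]{jr}, with $F_{\infty}$ as the second solution. The boundary terms that obstruct a direct derivation of that formula, see~\cite[Remark~2.4]{jr}, are then the values of $\phi'(z)J$ at infinity. They cause no trouble here because $\phi'$ is bounded. For the power costs themselves, we shall need only the monotonicity.
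\end{rk}

\section{Convergence to equilibrium}\label{s:conv}

The main theorem is proved in Subsection~\ref{ss:equi}. Subsection~\ref{ss:rate} records a quantitative by-product.

\subsection{Convergence in Wasserstein distance}\label{ss:equi} Applied to the probabilistic solution, the next statement contains~\cite[Theorem~3.6]{jr}.

\begin{theo}\label{theo:equi}
  Let $a$ and $b$ be continuous and satisfy {\rm (D3)}, {\rm (E1)} and {\rm (E2)}, and let $F$ be a solution to~\eqref{eq:pde}. Then the function $F_{\infty}$ in~\eqref{eq:Finfty} is the only stationary solution with the same expectation as $F_0$. For every $p \in [1,+\infty)$ such that $W_p(F_0,\Psi^{-1}) < +\infty$, and in particular for $p=1$,
  \begin{equation*}
    \forall q \in [1,p], \qquad \lim_{t \to +\infty} W_q(F_t,F_{\infty}) = 0.
  \end{equation*}
\end{theo}
\begin{proof}
  The assumption on $p$ means that $w_0 \in L^p(0,1)$. As $\|w_t\|_q \leq \|w_t\|_p$, it suffices to consider $q=p$. We proceed in three steps.

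  \sk
  {\bf Step 1.} We show that, for all $0<u<v<1$,
  \begin{equation}\label{eq:flat}
    \int_0^{+\infty} |w_t(v)-w_t(u)|^2\,\dd t < +\infty.
  \end{equation}
  By Corollary~\ref{cor:convex}, for all $t \geq 0$,
  \begin{equation}\label{eq:K}
    \|F_t^{-1}\|_1 \leq K := \|F_{\infty}^{-1}\|_1 + \|w_0\|_1.
  \end{equation}
  Since $F_t^{-1}$ is nondecreasing, the interval $S_t := [F_t^{-1}(u),F_t^{-1}(v)]$ is therefore contained in $[-K/u,K/(1-v)]$. For almost every $t$, the function $F_t$ is continuous and maps $S_t$ onto $[u,v]$. Hence there are constants $M,\beta>0$, depending on $u$ and $v$ but not on $t$, such that $S_t$ has length at most $M$, and $|z_t| \leq M$ and $B(F_t) \geq \beta$ on $S_t$. Choose an admissible $\phi \geq 0$ with $\phi''=1$ on $[-M,M]$. By~\eqref{eq:zw} and the Cauchy-Schwarz inequality, for almost every $t$,
  \begin{equation*}
    |w_t(v)-w_t(u)|^2 = \left|\int_{S_t}\partial_x z_t\,\dd x\right|^2 \leq \frac{M}{\beta}\int_{I_t}\phi''(z_t)B(F_t)(\partial_x z_t)^2\,\dd x.
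  \end{equation*}
  By Proposition~\ref{prop:diss}, the integral in~\eqref{eq:flat} is thus at most $(M/\beta)\int_0^1\phi(w_0)\,\dd u$, which is finite.

  \sk
  {\bf Step 2.} We show that $\|w_t\|_p \to 0$. Fix $c>0$ and let
  \begin{equation*}
    \delta(t) := \int_0^1\int_0^1 \big(|w_t(v)-w_t(u)| \wedge 2c\big)^p\,\dd u\,\dd v.
  \end{equation*}
  The integrand is bounded by $(2c)^p$ and by $(2c)^{p-1}|w_t(v)-w_t(u)|$. For fixed $(u,v)$, its average over $t \in [0,T]$ tends to $0$ as $T \to +\infty$, by~\eqref{eq:flat} and the Cauchy-Schwarz inequality. Dominated convergence gives $T^{-1}\int_0^T\delta(t)\,\dd t \to 0$, so that $\inf_{t \geq 0}\delta(t) = 0$.

  For all real numbers $y$ and $y'$,
  \begin{equation*}
    |y-y'| \leq \big(|y-y'|\wedge 2c\big) + (|y|-c)^+ + (|y'|-c)^+.
  \end{equation*}
  As $w_t$ has mean zero, the inequalities of Jensen and Minkowski yield
  \begin{equation*}
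    \|w_t\|_p \leq \left(\int_0^1\int_0^1 |w_t(v)-w_t(u)|^p\,\dd u\,\dd v\right)^{1/p} \leq \delta(t)^{1/p} + 2\big\|(|w_t|-c)^+\big\|_p.
  \end{equation*}
  By Corollary~\ref{cor:convex}, both $\|w_t\|_p$ and $\|(|w_t|-c)^+\|_p$ are nonincreasing in $t$. Consequently,
  \begin{equation*}
    \lim_{t \to +\infty}\|w_t\|_p = \inf_{t \geq 0}\|w_t\|_p \leq 2\big\|(|w_0|-c)^+\big\|_p,
  \end{equation*}
  and the right-hand side tends to $0$ as $c \to +\infty$, since $w_0 \in L^p(0,1)$.

  \sk
  {\bf Step 3.} We saw in Subsection~\ref{ss:stat} that $F_{\infty}$ is a stationary solution with the same expectation as $F_0$. Let $G$ be another one. The definition~\eqref{eq:Finfty} involves the initial condition only through its expectation. Step~2, applied with $p=1$ to the constant solution $G$, therefore gives $W_1(G,F_{\infty})=0$, that is, $G=F_{\infty}$.
\end{proof}

\subsection{Rate of convergence}\label{ss:rate} Suppose now that $b(0)>0>b(1)$, so that
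\begin{equation*}
  \kappa := \inf_{0<u<1}\frac{B(u)}{u(1-u)} > 0.
\end{equation*}
When $a$ is constant, $b$ is $C^1$ and $F_0$ is close to $F_{\infty}$, an exponential rate follows from the work of Jourdain and Malrieu~\cite{jm}, see~\cite[Subsection~3.3]{jr}. Proposition~\ref{prop:diss} gives an algebraic rate without these three restrictions.

\begin{cor}\label{cor:rate}
  Under the assumptions of Theorem~\ref{theo:equi}, if $b(0)>0>b(1)$, then with $K$ as in~\eqref{eq:K},
  \begin{equation*}
    \forall t>0, \qquad W_1(F_t,F_{\infty}) \leq \left(\frac{2K}{\kappa t}\right)^{1/2}W_2(F_0,F_{\infty}).
  \end{equation*}
\end{cor}
\begin{proof}
  Let $D(r) := \int_{I_r}B(F_r)(\partial_x z_r)^2\,\dd x$. We apply~\eqref{eq:diss} to admissible functions $\phi_n$ such that $\phi_n(0)=\phi_n'(0)=0$ and $\phi_n''$ increases to $1$. Since $0 \leq \phi_n(y) \leq y^2/2$, we obtain $\int_0^{+\infty}D(r)\,\dd r \leq \|w_0\|_2^2/2$. As $w_r$ has mean zero, \eqref{eq:zw} and Tonelli's theorem give, for almost every $r$,
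  \begin{equation*}
    \|w_r\|_1 \leq \int_0^1\int_0^1|w_r(v)-w_r(u)|\,\dd u\,\dd v \leq 2\int_{I_r}F_r(1-F_r)|\partial_x z_r|\,\dd x.
  \end{equation*}
  Now $\int_{\R}F_r(1-F_r)\,\dd x \leq \|F_r^{-1}\|_1 \leq K$, so $\|w_r\|_1^2 \leq (4K/\kappa)D(r)$ by the Cauchy-Schwarz inequality. It remains to integrate over $r \in [0,t]$ and to use $\|w_t\|_1 \leq \|w_r\|_1$.
\end{proof}

\end{document}
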